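\documentclass[10pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[title]{appendix}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PA}{{\mathcal P}}
\newcommand{\LA}{{\mathcal L}}
\newcommand{\VA}{{\mathcal V}}
\newcommand{\RA}{{\mathcal R}}
\newcommand{\Var}{\mathrm{Var}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\def\qed{\hfill $\Box$}

\begin{document}

\title{Failure of the Thermodynamic Uncertainty Relation for a Single Underdamped Particle.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary currents $Y_t=\int_0^t w(X_s)V_s^n\,ds$, $n$ odd, of a driven particle on a circle,
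\begin{eqnarray*}
dX_t &=& V_t\,dt,\\
dV_t &=& \big(f(X_t)-\gamma(X_t)V_t\big)dt+\sqrt{2T\gamma(X_t)}\,dW_t .
\end{eqnarray*}
For constant friction $\gamma$, Fischer, Chun and Seifert conjectured that the product of the entropy production and the relative variance of $Y_t$ is bounded below by its value for free diffusion. We disprove this for every odd $n\ge3$, at every observation time and every nonzero drive, and we show that the infimum of the product is zero. For the particle current, $n=1$, we show that the thermodynamic uncertainty relation fails for every nonconstant friction profile, and that the infimum over profiles is again zero. So one degree of freedom and one heat bath are enough to break the relation. In the other direction, we prove the free diffusion bound at all observation times in the linear response regime. The case of $n=1$ with constant friction and arbitrary drive is settled here only in limiting regimes.
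\end{abstract}

\section{Introduction}

This article is about the precision of currents carried by the underdamped Langevin diffusion
\begin{eqnarray}
dX_t &=& V_t\,dt, \label{ex}\\
dV_t &=& \big(f(X_t)-\gamma(X_t)V_t\big)dt+\sqrt{2T\gamma(X_t)}\,dW_t . \label{vee}
\end{eqnarray}
Here $X_t$ lies on a circle, $V_t\in\R$, $W$ is a standard Brownian motion, $f$ is the force, $\gamma>0$ is the friction and $T>0$ is the temperature. In the stationary state, with entropy production rate $\sigma$, a current $Y_t=\int_0^t w(X_s)V_s^n ds$ has the {\em uncertainty product}
\begin{equation}\label{Q0}
Q_t=\sigma t\,\frac{\Var (Y_t)}{(\E Y_t)^2}.
\end{equation}
A positive universal lower bound on $Q_t$ would put a minimal price, in dissipation, on precision. We show that there is no such bound when $n\geq3$, even for constant friction (see Theorem \ref{thm1}). There is none for $n=1$ either once the friction may depend on position (see Theorem \ref{thm2}). We also find the sharp bound near equilibrium (see Theorem \ref{thm3}). Precise statements are in Section \ref{mr}, and Section \ref{examples} describes the two kinds of counterexample.

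The {\em thermodynamic uncertainty relation} is the inequality $Q_\infty\ge2$. Barato and Seifert \cite{BS15} proposed it for Markov jump processes, and Gingrich, Horowitz, Perunov and England \cite{GHPE16} proved it. For jump processes and overdamped diffusions one even has $Q_t\geq2$ for all $t$ \cite{HG17, DS18}. These proofs rescale the stationary probability current while keeping the stationary density fixed. That cannot be done in (\ref{ex})-(\ref{vee}), where the density in phase space determines the current of the position. The bounds derived for underdamped systems in \cite{VH19, LPP21, D22} accordingly contain further quantities, such as a dynamical activity or an acceleration. The relation itself can be violated in a magnetic field \cite{CFS19}. Without such a field, Pietzonka \cite{P22} violated it with a model of a pendulum clock, in which an oscillator regulates a separate counter. Both mechanisms use at least two degrees of freedom.

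For one degree of freedom the evidence has pointed the other way. Fischer, Chun and Seifert \cite{FCS20} observed that a free particle, with $f,\gamma,w$ constant and $n=1$, has $Q_t=q(\gamma t)$, where
\begin{equation}\label{q}
q(s):=\frac{2(s-1+e^{-s})}{s},\qquad q(\infty):=2 .
\end{equation}
On the basis of simulations they conjectured that, for constant friction, free diffusion bounds the uncertainty product in every periodic potential, for every weight $w$ and every odd power $n$. The free value for $n\ge3$ is at least $q(\gamma t)$, see Remark \ref{rem:free}. Their {\em free diffusion bound} therefore asserts, at the least, that
\begin{equation}\label{FDB}
Q_t\ \geq\ q(\gamma t)\qquad\mbox{for all $f$, $w$, $t$ and all odd $n$.}
\end{equation}
We know of no earlier counterexample to (\ref{FDB}), and of no earlier violation of $Q_\infty\ge2$ within the class (\ref{ex})-(\ref{vee}).

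Our first counterexample rests on averaging. A fine ripple in the potential, paired with a ripple in the weight, lets a current of order $j+2$ imitate one of order $j$. The device resembles the generation of Lie brackets by highly oscillatory controls \cite{SL91}. Our second counterexample rests on a small noise limit around a limit cycle. In its extreme form all the dissipation takes place near one point of the circle, an arrangement that Meier et al.\ \cite{M25} used for a quantum clock. Both limits have to be interchanged with the limit $t\to\infty$, and we do this through ergodic estimates that are uniform in the small parameter.

\subsection{Main Results}\label{mr}

Fix $\ell>0$ and let $\T=\R/\ell\Z$. We write $\|\cdot\|_\infty$ for the supremum norm. The class $\PA$ consists of the functions $g(x,v)$ on $\T\times\R$ that are polynomials in $v$ with coefficients in $C^\infty(\T)$. The mass and Boltzmann's constant equal $1$. The following two assumptions are always in force.

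\begin{enumerate}
\item[(F1)] $f\in C^\infty(\T)$. We write $f=F-U'$, with $F\in\R$ the {\em drive} and $U\in C^\infty(\T)$ the {\em potential}.
\item[(G1)] $\gamma\in C^\infty(\T)$ and $\min\gamma>0$.
\end{enumerate}

The process $Z=(X,V)$ has the semigroup $P_t$ and the generator
\[
\LA=v\,\partial_x+(f-\gamma v)\,\partial_v+T\gamma\,\partial_v^2 .
\]

\begin{remark}\label{rem:erg}
The system is controllable, it satisfies H\"ormander's condition, and $1+v^{2m}$ is a Lyapunov function for each $m\geq1$. By the standard theory (see \cite{MSH02}) it has a unique invariant probability measure $\mu$, with a smooth density and moments of all orders. Moreover $P_tg\to\mu(g)$ exponentially fast in the corresponding weighted supremum norms. We take $Z$ stationary unless we say otherwise.
\end{remark}

The entropy production rate is the injected power divided by $T$. Since $\mu(\LA U)=\mu(\LA v^2)=0$, it has the three expressions
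\begin{equation}\label{sigma}
\sigma=\frac{\mu(fv)}{T}=\frac{F\mu(v)}{T}=\frac{\mu(\gamma v^2)}{T}-\mu(\gamma).
\end{equation}

\begin{definition}
For $g\in\PA$ and $0<t<\infty$ let
\[
J(g)=\mu(g),\qquad D_t(g)=\frac1t\,\Var\int_0^t g(Z_s)\,ds,\qquad D_\infty(g)=\lim_{t\to\infty}D_t(g).
\]
If $J(g)\ne0$, the uncertainty product at time $t\in(0,\infty]$ is $Q_t(g)=\sigma D_t(g)/J(g)^2$.
\end{definition}

For $g=w(x)v^n$ this is (\ref{Q0}). Our first result disproves the free diffusion bound.

\begin{theorem}\label{thm1}
Let $\gamma$ be constant, $T>0$, $F\neq0$ and $\hat F=|F|/(\gamma\sqrt T)$. Let $n\ge3$ be odd, $t\in(0,\infty]$ and $\delta>0$.
\begin{enumerate}
\item[(a)] There are $U,w\in C^\infty(\T)$ such that $Q_t(wv^n)<q(\gamma t)$ for the force $f=F-U'$.
\item[(b)] If $\hat F\ge1$, there are $U,w\in C^\infty(\T)$ such that
\[
Q_t(wv^n)\le c(n)\,\hat F^{-(n-1)},
\]
where $c(n)$ depends only on $n$.
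\end{enumerate}
In both parts one can also require $\|U\|_\infty<\delta$ and $|\sigma-\gamma\hat F^2|<\delta$.
\end{theorem}

\begin{remark}
By (b), the precision $J^2/D_\infty$ of a current of order $n$ can grow like $\sigma^{(n+1)/2}$, whereas the uncertainty relation allows only linear growth. So (\ref{FDB}) cannot be repaired by changing a constant.
\end{remark}

Next we take $n=1$ and $t=\infty$. A weight $w$ with nonzero mean changes $Y_t$ only by a constant factor and a bounded term, so it is enough to consider the particle current $g=v$.

\begin{theorem}\label{thm2}
If $f>0$ on $\T$, then the limit $Q^0(f,\gamma):=\lim_{T\to0}Q_\infty(v)$ exists, and the following hold.
\begin{enumerate}
\item[(a)] For every nonconstant $\gamma$ there is a force $f>0$ with $Q^0(f,\gamma)<2$.
\item[(b)] The infimum of $Q^0(f,\gamma)$ over all $f>0$ and all $\gamma$ is $0$.
\item[(c)] $Q^0(f,\gamma)\geq 2\min\gamma/\max\gamma$.
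\end{enumerate}
In particular, $Q^0(f,\gamma)\ge2$ for all $f>0$ if and only if $\gamma$ is constant.
\end{theorem}

\begin{remark}
Parts (a) and (b) give violations of $Q_\infty\geq 2$ at small positive temperatures. Replacing $(f,\gamma,T)$ by $(\lambda^2f,\lambda\gamma,\lambda^2T)$ only changes the unit of time. Hence $\inf_{f,\gamma}Q_\infty(v)=0$ at every fixed temperature.
\end{remark}

Theorem \ref{thm1}(a) applies to arbitrarily weak drives, with $U$ and $w$ depending on $F$. When they are fixed first, the conjectured bound is correct. It is also correct for $n=1$ at short times.

\begin{theorem}\label{thm3}
Let $\gamma$ be constant.
\begin{enumerate}
\item[(a)] Fix $U$ and a function $g\in\PA$ that is odd in $v$. Then $J(g)/F$ has a limit as $F\to0$. If this limit is nonzero, then
\[
\lim_{F\to0}Q_t(g)\ \ge\ q(\gamma t)\qquad\mbox{for all }t\in(0,\infty].
\]
\item[(b)] For every $f$ and every $w\in C^\infty(\T)$ with $J(wv)\ne0$, we have $\lim_{t\to0}Q_t(wv)/q(\gamma t)\ge1$.
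\end{enumerate}
Both bounds are attained when $U=0$ and the current is $v$.
\end{theorem}

For $t=\infty$, part (a) is the familiar consequence of Onsager's relations (compare \cite{BS15}). Its content lies in finite $t$.

\medskip
{\bf Future Directions:} We do not decide (\ref{FDB}) for $n=1$, constant friction, and arbitrary $f$, $T$ and $t$. By Theorems \ref{thm1} and \ref{thm2}, a proof of this remaining case has to use both that $n=1$ and that the friction is exactly constant. It would also be useful to know whether the growth $\sigma^{(n+1)/2}$ is the fastest possible.

\subsection{Examples}\label{examples}

The formulas quoted in the two examples below are derived in Sections \ref{pomt} and \ref{pop:raise}.

\subsubsection{A Weighted Kinetic Energy Current}

\begin{example}
Let $\gamma=T=1$, $\ell=2\pi$ and $n=3$. For $A>0$ and an integer $k\ge1$ put
\[
f(x)=F+A\cos kx,\qquad w(x)=-\frac1{3F^2}+\Big(1+\frac1{F^2}\Big)\frac kA\sin kx .
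\]
Let $k\to\infty$ and then $A\to\infty$. The potential tends to zero, and $wv^3$ behaves like the observable $(1+F^{-2})v-v^3/(3F^2)$ of a free particle. The fluctuation of this observable has no component along $v-F$. By (\ref{hermite}),
\[
Q_\infty(wv^3)\longrightarrow \frac{9}{2F^2}+\frac1{F^4},
\]
which is $19/16$ for $F=2$.
\end{example}

\subsubsection{A Clock that Coasts and Brakes}

\begin{example}
Let the particle cover almost the whole circle at constant speed and almost without friction. It then enters a short stretch of high friction, where its kinetic energy falls by a factor $e^{\Lambda}$, and a short steep slope restores its speed. The brake removes most of the fluctuation in the energy, and the slope adds a deterministic amount. Successive laps therefore take nearly the same time. The force can be positive everywhere, so the particle has no trap. The proof of Theorem \ref{thm2}(b) gives smooth systems of this kind with $Q^0$ arbitrarily close to $2e^{-\Lambda}$.
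\end{example}

{\bf Layout of the paper:} Section \ref{pomt} reduces the theorems to Proposition \ref{p:raise} (a current of higher order imitates one of lower order), Proposition \ref{p:small} (a formula for $Q^0$) and Proposition \ref{p:lorentz} (a lower bound on equilibrium spectra). These are proved in Sections \ref{pop:raise}, \ref{pop:small} and \ref{pop:lorentz}. Appendix \ref{app:erg} contains the uniform ergodic estimates, and Appendix \ref{app:fisher} contains a bound on the Fisher information.

{\bf Convention on constants:} The symbols $c_1,c_2,\ldots$ stand for finite positive constants and are numbered separately in each statement and proof. When $\gamma$ is constant we measure time, velocity and length in units of $1/\gamma$, $\sqrt T$ and $\sqrt T/\gamma$. This changes $\ell$, which is arbitrary, and gives $\gamma=T=1$ and $|F|=\hat F$. We often use that $\sqrt{D_t}$ is a seminorm on $\PA$.

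\section{Proof of Theorem \ref{thm1}, Theorem \ref{thm2} and Theorem \ref{thm3}}\label{pomt}

We first state the three propositions and then deduce the theorems from them. The first proposition trades a term of degree $j$ in the observable for a term of degree $j+2$.

\begin{proposition}\label{p:raise}{\bf (Raising the order)}
Let $\gamma=T=1$. Fix a force $f$, functions $g\in\PA$ and $a\in C^\infty(\T)$, an integer $j\ge1$, a time $t\in(0,\infty]$ and $\delta>0$. There exist $U_1,b\in C^\infty(\T)$ with $\|U_1\|_\infty<\delta$ such that
\[
\tilde f=f-U_1',\qquad \tilde g=g-a\,v^j+b\,v^{j+2}
\]
satisfy
\[
|\tilde\sigma-\sigma|+|\tilde J(\tilde g)-J(g)|+|\tilde D_t(\tilde g)-D_t(g)|<\delta .
\]
Here $\tilde\sigma$, $\tilde J$ and $\tilde D_t$ refer to the system with force $\tilde f$.
\end{proposition}

For the second proposition suppose that $f>0$. Without noise, a periodic orbit $v=u(x)>0$ is a periodic solution of
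\begin{equation}\label{cycle}
u\,(u'+\gamma)=f .
\end{equation}
One exists, because the period map of $u'=f/u-\gamma$ sends the interval $[\min (f/\gamma),\max (f/\gamma)]$ into itself. Conversely, every smooth periodic $u>0$ with $u'+\gamma>0$ defines a positive force by (\ref{cycle}). Denote the period of the orbit and the time average along it by
\[
\tau=\int_\T\frac{dx}{u},\qquad \langle\varphi\rangle=\frac1\tau\int_\T\varphi\,\frac{dx}{u}.
\]
Let $\zeta$ be the unique periodic solution of the linear equation
\begin{equation}\label{zeta}
u\,\zeta'=\gamma\zeta-u^{-2}.
\end{equation}

\begin{proposition}\label{p:small}{\bf (Small noise limit)}
If $f>0$, then
\begin{equation}\label{Qsmall}
\lim_{T\to0}Q_\infty(v)=2\,\langle\gamma u^2\rangle\,\langle\gamma u^2\zeta^2\rangle .
\end{equation}
\end{proposition}

The third proposition concerns equilibrium. It says that the spectral density of an odd observable dominates a multiple of the spectral density of the free velocity, at every frequency.

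\begin{proposition}\label{p:lorentz}{\bf (Lorentzian lower bound)}
Let $\gamma=T=1$, fix $U$, and let $g\in\PA$ be odd in $v$. Then the limits $\alpha=\lim_{F\to0}J(g)/F$ and $\beta=\lim_{F\to0}\sigma/F^2$ exist. For the stationary process with $F=0$,
\begin{equation}\label{lorentz}
\beta\int_\R e^{-i\omega s}\,\E\big[g(Z_0)g(Z_{|s|})\big]\,ds\ \ge\ \frac{2\alpha^2}{1+\omega^2}\qquad\mbox{for all }\omega\in\R .
\end{equation}
\end{proposition}

{\em Proof of Theorem \ref{thm1}:} Take $\gamma=T=1$. After a reflection of the circle we may assume $F>0$. Let $p(v)$ be an odd polynomial of degree at most $n$. Start from the force $f\equiv F$ and the observable $g=p$. Apply Proposition \ref{p:raise} for $j=1,3,\ldots,n-2$ in turn, each time with $a$ equal to the current coefficient of $v^j$. The final observable has the form $w(x)v^n$, and the final force is $F-U'$ with $\|U\|_\infty$ as small as we wish. The final values of $\sigma$, $J$ and $D_t$ are as close as we wish to the initial ones. So it suffices to find suitable polynomials for the free particle.

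For $f\equiv F$, the velocity is a Gaussian process with mean $F$ and covariance $e^{-|s|}$, and $\sigma=F^2$. Let $N$ be a standard normal variable and put $m(y)=\E\,p(y+N)$. The map $p\mapsto m$ is a bijection of the odd polynomials of degree at most $n$. Expanding $p$ in Hermite polynomials gives
\[
\mathrm{Cov}\big(p(V_0),p(V_s)\big)=\sum_{j\ge1}\frac{m^{(j)}(F)^2}{j!}\,e^{-j|s|},
\]
and therefore
\begin{equation}\label{hermite}
Q_t(p)=\frac{F^2}{m(F)^2}\sum_{j=1}^n\frac{m^{(j)}(F)^2}{j\cdot j!}\,q(jt).
\end{equation}

(a) Choose $m(y)=y-\varepsilon y^3$. Then
\[
Q_t(p)=\frac{(1-3\varepsilon F^2)^2q(t)+9\varepsilon^2F^2q(2t)+2\varepsilon^2q(3t)}{(1-\varepsilon F^2)^2}
=(1-4\varepsilon F^2)\,q(t)+O(\varepsilon^2).
\]
This is less than $q(t)$ for small $\varepsilon>0$.

(b) Write $n=2r+1$. Choose $m(y)=M(y/F)$, where $M$ is the multiple of $s\mapsto\int_0^s(1-y^2)^r dy$ with $M(1)=1$. Then $M^{(j)}(1)=0$ for $1\le j\le r$. Since $q\le2$ and $F\ge1$,
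\[
Q_t(p)=\sum_{j=r+1}^nF^{2-2j}\,\frac{M^{(j)}(1)^2}{j\cdot j!}\,q(jt)\le c_1(n)\,F^{-2r}.
\]
The claim follows with $c(n)=2c_1(n)$. \qed

\begin{remark}\label{rem:free}
For $p=v^n$ the odd polynomial $m$ has nonnegative coefficients, so $Fm'(F)\ge m(F)$ for $F>0$. By (\ref{hermite}), the free value of $Q_t(v^n)$ is at least $q(t)$ at every drive. So Theorem \ref{thm1} refutes the conjecture whichever of these free values is taken as the bound.
\end{remark}

{\em Proof of Theorem \ref{thm2}:} The limit exists by Proposition \ref{p:small}. Averaging (\ref{zeta}) gives
\begin{equation}\label{avzeta}
\langle\gamma\zeta\rangle=\langle u^{-2}\rangle .
\end{equation}

(a) Let $\tilde\gamma=\gamma-\ell^{-1}\int_\T\gamma$. Fix $\delta>0$ with $\delta\|\gamma'\|_\infty<\min\gamma$, and set $u=\lambda-\delta\tilde\gamma$ with $\lambda$ large. Then $u>0$ and $u'+\gamma>0$, so the force given by (\ref{cycle}) is positive.

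At its extrema $\zeta=(\gamma u^2)^{-1}$. Hence $\zeta$ lies between two positive multiples of $\lambda^{-2}$, and $\zeta'=O(\lambda^{-3})$ by (\ref{zeta}). In view of (\ref{avzeta}) we can write
\[
\zeta=\frac{\langle u^{-2}\rangle}{\langle\gamma\rangle}(1+\psi),\qquad \psi=O(\lambda^{-1}),\qquad\langle\gamma\psi\rangle=0 .
\]
Now $\langle\gamma u^2\psi\rangle=\langle\gamma(u^2-\lambda^2)\psi\rangle=O(1)$ and $\langle\gamma u^2\psi^2\rangle=O(1)$. So (\ref{Qsmall}) becomes
\[
Q^0=2\left(\frac{\langle u^{-2}\rangle\langle\gamma u^2\rangle}{\langle\gamma\rangle}\right)^2\big(1+O(\lambda^{-2})\big).
\]
Put $c_1=\int_\T\tilde\gamma^2/\int_\T\gamma$, which is positive because $\gamma$ is not constant. Since $\int_\T\tilde\gamma=0$,
\[
\langle u^{-2}\rangle=\lambda^{-2}\big(1+O(\lambda^{-2})\big),\qquad
\frac{\langle\gamma u^2\rangle}{\langle\gamma\rangle}=\frac{\int_\T\gamma u}{\int_\T\gamma/u}=\lambda^2\Big(1-\frac{2c_1\delta}{\lambda}+O(\lambda^{-2})\Big).
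\]
Thus $Q^0=2-8c_1\delta/\lambda+O(\lambda^{-2})$, which is less than $2$ for large $\lambda$.

(b) We describe the system in the variable $s=\int\gamma\,dx/u$. Fix $\Lambda>0$. Let $H$ and $\theta$ be smooth positive functions on $\R/\Lambda\Z$ with $dH/ds>-2H$, and set
\[
dx=\theta\sqrt H\,ds,\qquad u=\sqrt H,\qquad\gamma=1/\theta .
\]
The force given by (\ref{cycle}) is $f=\gamma\,(du/ds+u)>0$. Equation (\ref{zeta}) reads $d\zeta/ds=\zeta-\theta/H$. Therefore
\[
\zeta(s)=\frac1{1-e^{-\Lambda}}\int_0^\Lambda e^{-r}\,\frac{\theta(s+r)}{H(s+r)}\,dr,\qquad
Q^0=\frac{2\int_0^\Lambda H\,ds\ \int_0^\Lambda H\zeta^2\,ds}{\big(\int_0^\Lambda\theta\,ds\big)^2}.
\]
Multiplying $\theta$ by a constant does not change $Q^0$, so the length of the circle can be adjusted to $\ell$ at the end.

Let $\phi\ge0$ be smooth, with integral $1$ and support in $(\Lambda-\varepsilon,\Lambda)$. Take
\[
H(s)=\exp\Big(-s+\Lambda\int_0^s\phi\Big),\qquad 0\le s\le\Lambda .
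\]
This function is smooth and periodic, with $H(0)=1$, $dH/ds\ge-H$ and $H\le e^{\varepsilon}$. Let $\theta$ run through smooth positive probability densities that converge weakly to the point mass at $0$. Then $\zeta$ stays bounded, and $\zeta(s)\to e^{-(\Lambda-s)}/(1-e^{-\Lambda})$ for $0<s<\Lambda$. Next let $\varepsilon\to0$, so that $H(s)\to e^{-s}$ on $(0,\Lambda)$. By dominated convergence,
\[
Q^0\longrightarrow\frac{2}{(1-e^{-\Lambda})^2}\int_0^\Lambda e^{-s}ds\int_0^\Lambda e^{-s-2(\Lambda-s)}ds=2e^{-\Lambda}.
\]
As $\Lambda$ is arbitrary, the infimum is $0$.

(c) By (\ref{avzeta}) and the Cauchy-Schwarz inequality, $\langle u^{-2}\rangle^2\le\langle\gamma u^2\zeta^2\rangle\langle\gamma u^{-2}\rangle$. Hence
\[
Q^0\ge2\,\frac{\langle\gamma u^2\rangle\langle u^{-2}\rangle^2}{\langle\gamma u^{-2}\rangle}\ge2\,\frac{\min\gamma}{\max\gamma}\,\langle u^2\rangle\langle u^{-2}\rangle\ge2\,\frac{\min\gamma}{\max\gamma}.
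\]
\qed

{\em Proof of Theorem \ref{thm3}:} Take $\gamma=T=1$.

(a) Let $S(\omega)\geq 0$ be the integral in (\ref{lorentz}), and let $D_t^0$ denote $D_t(g)$ at $F=0$. By Proposition \ref{p:lorentz} and Lemma \ref{l:cont}, $Q_t(g)\to\beta D^0_t/\alpha^2$ as $F\to0$. We have $D^0_\infty=S(0)$ and
\[
D^0_t=\frac1{2\pi}\int_\R S(\omega)\,\frac{2-2\cos\omega t}{t\,\omega^2}\,d\omega,\qquad t<\infty .
\]
The function $2/(1+\omega^2)$ is the Fourier transform of the covariance $e^{-|s|}$, for which these formulas give $q(t)$. The kernel is nonnegative, so (\ref{lorentz}) yields $\beta D_t^0\ge\alpha^2q(t)$.

(b) Let $g=wv$, and let $(X,V)$ have law $\mu$. As $t\to0$ we have $D_t(g)/t\to\Var_\mu(g)$ and $q(t)/t\to1$. So we must show that $\sigma\Var_\mu(g)\ge\mu(g)^2$. By (\ref{sigma}), $\sigma=\E V^2-1$, and the claim is equivalent to
\begin{equation}\label{short}
\E V^2\cdot\Var_\mu(g)\ge\mu(g^2).
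\end{equation}
Put $M_i=\E[V^i\mid X]$ and $\Sigma=M_2-M_1^2$. By the Cauchy-Schwarz inequality,
\[
\mu(g)^2=\big(\E[w(X)M_1]\big)^2\le\mu(g^2)\,\E[M_1^2/M_2].
\]
Hence $\Var_\mu(g)\ge\mu(g^2)\,\E[\Sigma/M_2]$. The same inequality, Jensen's inequality and Lemma \ref{l:fisher} give
\[
\E[M_2]\,\E[\Sigma/M_2]\ \ge\ \big(\E\sqrt\Sigma\big)^2\ \ge\ \frac1{\E[1/\Sigma]}\ \ge\ 1 .
\]
This proves (\ref{short}). \qed

\section{Proof of Proposition \ref{p:raise}}\label{pop:raise}

In this section $\gamma=T=1$. For $A>0$ and a positive multiple $k$ of $2\pi/\ell$, let
\[
f_k(x)=f(x)+A\cos kx .
\]
An index $k$ marks the objects attached to this force. For fixed $A$ the forces $f_k$ are uniformly bounded, so the bounds of Lemma \ref{l:mix} hold uniformly in $k$. We begin by showing that oscillating observables are negligible.

\begin{lemma}\label{l:osc}
Fix $A>0$, $h\in\PA$ and $i\in\{1,2\}$, and let $r_k=\cos(ikx)\,h$. As $k\to\infty$,
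\begin{equation}\label{osc}
\E\Big(\int_0^tr_k(Z^k_s)\,ds\Big)^2\longrightarrow0\qquad\mbox{for every }t<\infty .
\end{equation}
Consequently $\mu_k(r_k)\to0$, and $D^k_t(r_k)\to0$ for every $t\in(0,\infty]$.
\end{lemma}

{\em Proof:} Let $\varepsilon>0$. Choose a smooth $\vartheta:\R\to[0,1]$ that equals $1$ on $[-\varepsilon,\varepsilon]$ and vanishes outside $[-2\varepsilon,2\varepsilon]$. Choose $\varphi(v)$ with $\varphi''=\vartheta$ and $|\varphi'|\le4\varepsilon$. From $\mu_k(\LA_k\varphi)=0$ we get
\[
\mu_k(\vartheta)\le4\varepsilon\,\mu_k(|f_k|+|v|)\le c_1\varepsilon .
\]
So the part $\vartheta(v)r_k$ contributes at most $c_2t\sqrt\varepsilon$ to the $L^2$ norm of the integral in (\ref{osc}), with $c_2$ independent of $k$ and of $\varepsilon\le1$.

For the other part, let $h_1=(1-\vartheta)h/v$, which is smooth. Then
\[
(1-\vartheta)r_k=\frac1{ik}\Big[\LA_k\big(\sin(ikx)\,h_1\big)-\sin(ikx)\,\LA_kh_1\Big].
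\]
The functions $h_1$, $\partial_vh_1$ and $\LA_kh_1$ are bounded by a polynomial in $v$, uniformly in $k$. By It\^o's formula, this part contributes at most $c_3(\varepsilon,t)/k$. Letting $k\to\infty$ and then $\varepsilon\to0$ proves (\ref{osc}).

The remaining assertions are immediate for finite $t$. For $t=\infty$ use the bound $|D^k_\infty(r_k)-D^k_s(r_k)|\le c_4/s$ of Lemma \ref{l:mix}, and let $k\to\infty$ and then $s\to\infty$. \qed

\medskip
{\em Proof of Proposition \ref{p:raise}:} By (\ref{osc}) with $h=A$ and $i=1$, Lemma \ref{l:cont} applies to the forces $f_k$. All of them have the drive $F$. So, for fixed $A$ and $k\to\infty$,
\begin{equation}\label{conv}
\sigma_k=F\mu_k(v)\to\sigma,\qquad\mu_k(g)\to\mu(g),\qquad D^k_t(g)\to D_t(g),
\end{equation}
and each moment of $v$ under $\mu_k$ converges to the one under $\mu$. Define
\[
G(x)=\frac{2a(x)\cos kx}{(j+1)A},\qquad\Psi=G(x)\,v^{j+1},\qquad g_k=g-a\,v^j-G'\,v^{j+2}.
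\]
We have
\[
\LA_k\Psi=G'v^{j+2}+(j+1)\,G\,A\cos(kx)\,v^j+(j+1)\,G\big[(f-v)v^j+jv^{j-1}\big],
\]
and $(j+1)GA\cos kx=a+a\cos2kx$. Therefore
\begin{equation}\label{decomp}
g_k=g-\LA_k\Psi+\cos(2kx)\,a\,v^j+\cos(kx)\,\frac{2a}{A}\big[(f-v)v^j+jv^{j-1}\big].
\end{equation}
Lemma \ref{l:osc} applies to the last two terms. The term $\LA_k\Psi$ has mean zero under $\mu_k$. By It\^o's formula,
\[
D^k_t(\LA_k\Psi)\le\frac8t\,\mu_k(\Psi^2)+4\,\mu_k\big((\partial_v\Psi)^2\big).
\]
Hence $\limsup_kD^k_t(\LA_k\Psi)\le c_1(1+1/t)A^{-2}$. The constant $c_1$ does not depend on $A$, because the limiting moments are those of $\mu$. From (\ref{conv}) and (\ref{decomp}) we obtain
\[
\lim_{k\to\infty}\mu_k(g_k)=\mu(g),\qquad
\limsup_{k\to\infty}\Big|\sqrt{D^k_t(g_k)}-\sqrt{D_t(g)}\Big|\le\frac{\sqrt{c_1(1+1/t)}}{A}.
\]
Choose $A$ large and then $k$ large. The proposition holds with $U_1=-(A/k)\sin kx$ and $b=-G'$. \qed

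\section{Proof of Proposition \ref{p:small}}\label{pop:small}

In this section $f>0$ and $\gamma$ are fixed, and constants do not depend on $T$. Put
\[
\kappa=\gamma+u'=f/u>0,\qquad\eta=\frac{v-u(x)}{\sqrt T}.
\]
By (\ref{cycle}), the generator in the coordinates $(x,\eta)$ is exactly
\begin{equation}\label{Leta}
\LA=(u+\sqrt T\eta)\,\partial_x-\kappa\,\eta\,\partial_\eta+\gamma\,\partial_\eta^2 .
\end{equation}
Thus for each $m\geq1$,
\begin{equation}\label{lyap}
\LA(1+\eta^{2m})\le-c_1(1+\eta^{2m})+c_2(m).
\end{equation}
In particular, all moments of $\eta$ under $\mu$ are bounded uniformly in $T$.

As $T\to0$ the phase of the particle along the orbit is forgotten more and more slowly, so we do not look for a uniform mixing rate for $P_t$. We sample the process at exponential times instead, which removes this difficulty.

\begin{lemma}\label{l:poisson}
There are $T_0,c_1>0$ such that $D_\infty(h)\le c_1$ for all $T\le T_0$ and all $h\in\PA$ with $|h|\le1+\eta^2$.
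\end{lemma}

{\em Proof:} Let $\RA=\int_0^\infty e^{-t}P_t\,dt$ and $\VA=1+\eta^2$. By (\ref{lyap}), $\RA\VA\le\lambda\VA+b$, with $\lambda<1$ and $b$ independent of $T$. We check the overlap condition (\ref{overlap}) of Harris' theorem on $\{\VA\le R\}$, for any given $R$, uniformly for small $T$.

For $v>0$ define the coordinate
\[
\xi=\frac{2}{3\sqrt T}\big(v^{3/2}-u(x)^{3/2}\big).
\]
There is $K\ge2$ such that, for all small $T$, the set $\{\VA\le R\}$ lies in $\{v>0,\ |\xi|\le K-1\}$. For small $T$ we also have, on the strip $\{v>0,\ |\xi|\le K\}$,
\begin{equation}\label{strip}
\tfrac12\min u\le v\le2\max u,\qquad|v-u|\le c_2\sqrt T .
\end{equation}
Start the process at $z=(x_0,v_0)\in\{\VA\le R\}$ and lift $X$ to $\R$. As long as the process stays in the strip, $X$ is strictly increasing and can serve as the time parameter. After this time change,
\[
dv=(f/v-\gamma)\,dx+\sqrt{2T\gamma/v}\;dB_x
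\]
for a Brownian motion $B$. It\^o's formula and (\ref{cycle}) give
\[
d\xi=\frac{1}{\sqrt T}\Big[f\,(v^{-1/2}-u^{-1/2})-\gamma\,(v^{1/2}-u^{1/2})+\frac{T\gamma}{2v^{3/2}}\Big]dx+\sqrt{2\gamma(x)}\,dB_x .
\]
By (\ref{strip}), the drift is bounded on the strip uniformly in $T$. Continue $\xi$ without drift after it leaves the strip.

For a Borel set $C$ of the state space, described in the coordinates $(x,\xi)$, let
\[
\Phi_C=\frac1\ell\int_{x_0+\ell}^{x_0+2\ell}1_C(x,\xi_x)\,1\Big\{\sup_{x_0\le y\le x}|\xi_y|<K\Big\}\,dx\ \in[0,1].
\]
Let $\nu$ be the uniform probability measure on $\T\times[-1,1]$ in these coordinates. Without drift, $\xi$ is a Brownian motion run with the deterministic clock $\int2\gamma\,dx$. When it is killed at $\pm K$, its density is bounded below on $[-1,1]$, uniformly for $|\xi_{x_0}|\le K-1$ and $\ell\le x-x_0\le2\ell$. So the expectation of $\Phi_C$ without drift is at least $c_3\nu(C)$. By (\ref{girsanov}), $\E_z\Phi_C\ge c_4\nu(C)^2$.

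On the part of the path that counts in $\Phi_C$, the elapsed time is at most $4\ell/\min u$ and $dt\ge dx/(2\max u)$. Hence $\RA(z,C)\ge c_5\nu(C)^2$. It follows that
\[
\RA(z,C)+\RA(z',C^c)\ge c_5/2\qquad\mbox{for all }z,z'\in\{\VA\le R\}.
\]

Let $\bar h=h-\mu(h)$. Harris' theorem gives $|\RA^j\bar h|\le c_6\rho^j\VA$, with $c_6$ and $\rho<1$ independent of small $T$. Since $\sum_{j\ge1}e^{-t}t^{j-1}/(j-1)!=1$, we have
\[
\int_0^\infty P_t\bar h\,dt=\sum_{j\ge1}\RA^j\bar h .
\]
The integral converges absolutely for each $T$, by Remark \ref{rem:erg}. Therefore
\[
D_\infty(h)=2\mu\Big(\bar h\int_0^\infty P_t\bar h\,dt\Big)\le c_7\,\mu(\VA^2)\le c_1 .
\]
\qed

{\em Proof of Proposition \ref{p:small}:} Every $\varphi\in C^\infty(\T)$ can be written as $\langle\varphi\rangle+u\Phi'$ with $\Phi$ periodic. From $\mu(\LA\Phi)=0$ and (\ref{Leta}),
\begin{equation}\label{marg}
\mu(\varphi)=\langle\varphi\rangle+O(\sqrt T).
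\end{equation}
Let $\bar v=\ell/\tau$, and let $\Phi_0$ be a primitive of $1-\bar v/u$. It is periodic, and
\[
v=\bar v+\bar v\sqrt T\,\eta/u+\LA\Phi_0 .
\]
Put $z=u\zeta$. By (\ref{zeta}), $uz'-\kappa z=-1/u$, so $\LA(z\eta)=-\eta/u+\sqrt T\,z'\eta^2$. We arrive at the identity
\begin{equation}\label{vdec}
v=\bar v+\LA\Phi_0-\bar v\sqrt T\,\LA(z\eta)+\bar v\,T\,z'\eta^2 .
\end{equation}
By It\^o's formula, $D_\infty(\LA\Phi_0)=0$ and $D_\infty(\LA(z\eta))=2\mu(\gamma z^2)$. By Lemma \ref{l:poisson}, $D_\infty(z'\eta^2)$ stays bounded as $T\to0$. So (\ref{vdec}) and (\ref{marg}) give
\[
J(v)\to\bar v,\qquad D_\infty(v)/T\to2\bar v^2\langle\gamma u^2\zeta^2\rangle .
\]
Finally, (\ref{sigma}) and (\ref{cycle}) give
\[
T\sigma=FJ(v)\to F\bar v=\frac1\tau\int_\T f\,dx=\frac1\tau\int_\T\gamma u\,dx=\langle\gamma u^2\rangle .
\]
These three limits prove (\ref{Qsmall}). \qed

\section{Proof of Proposition \ref{p:lorentz}}\label{pop:lorentz}

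Let $\gamma=T=1$, and let $\mu_F$ be the invariant measure at drive $F$. Then $\mu_0\propto e^{-U-v^2/2}dx\,dv$. In this section $\LA$ and $P_t$ refer to $F=0$. We write $(\varphi,\psi)=\mu_0(\varphi\psi)$, without complex conjugation, and $\|\cdot\|$ for the norm of $L^2(\mu_0)$. Split the generator as
\[
\LA={\mathcal A}+{\mathcal S},\qquad{\mathcal A}=v\partial_x-U'\partial_v,\qquad{\mathcal S}=\partial_v^2-v\partial_v .
\]
The operator ${\mathcal A}$ is antisymmetric and reverses parity in $v$. The operator ${\mathcal S}$ preserves parity, and $(\varphi,-{\mathcal S}\psi)=(\partial_v\varphi,\partial_v\psi)$. The Hermite expansion shows that $-{\mathcal S}\ge1$ on odd functions.

We use the following regularity result of Talay \cite{T02} and Kopec \cite{K15}; see \cite{LMS16} for the periodic setting. If $g\in\PA$ and $\mu_0(g)=0$, then $P_tg$ and each of its derivatives is bounded by $c_1e^{-c_2t}(1+v^{2m})$ for suitable $c_1,c_2,m$. Hence
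\[
\chi_\omega=\int_0^\infty e^{-i\omega t}P_tg\,dt
\]
is smooth, has derivatives of polynomial growth, and solves $(i\omega-\LA)\chi_\omega=g$. This justifies the integrations by parts below.

\medskip
{\em Proof of Proposition \ref{p:lorentz}:} The adjoint $\LA^*=-{\mathcal A}+{\mathcal S}$ is conjugate to $\LA$ under $v\mapsto-v$. So there is a real function $h$, with the regularity just described, such that
\begin{equation}\label{heq}
-\LA^*h={\mathcal A}h-{\mathcal S}h=v .
\end{equation}
From $\mu_F((\LA+F\partial_v)\chi_0)=0$ we get $\mu_F(g)=F\mu_F(\partial_v\chi_0)$. By Lemma \ref{l:cont}, the limit $\alpha$ exists and
\[
\alpha=\mu_0(\partial_v\chi_0)=(v,\chi_0)=(h,g).
\]
Write $h=h_o+h_e$ for the odd and even parts in $v$. Apply the last formula to the observable $v$ and use (\ref{sigma}). This gives
\begin{equation}\label{beta}
\beta=(h,v)=\|\partial_vh\|^2=\|\partial_vh_o\|^2+\|\partial_vh_e\|^2 .
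\end{equation}

The even part of (\ref{heq}) is ${\mathcal A}h_o={\mathcal S}h_e$. Let $h_1=(-{\mathcal S})^{-1}h_o$, the inverse being taken on odd functions. As $g$ is odd,
\begin{eqnarray*}
\alpha\ =\ (h_o,g)&=&i\omega\,(h_o,\chi_\omega)+({\mathcal A}h_o,\chi_\omega)-({\mathcal S}h_o,\chi_\omega)\\
&=&\big(\partial_v(h_o-h_e)+i\omega\,\partial_vh_1,\ \partial_v\chi_\omega\big).
\end{eqnarray*}
By (\ref{beta}), $\|\partial_v(h_o-h_e)\|^2=\beta$. Also
\[
\|\partial_vh_1\|^2=\big(h_o,(-{\mathcal S})^{-1}h_o\big)\le(h_o,-{\mathcal S}h_o)\le\beta .
\]
Both functions are real, so the Cauchy-Schwarz inequality yields
\[
\alpha^2\le\beta\,(1+\omega^2)\,\|\partial_v\chi_\omega\|^2 .
\]
The integral in (\ref{lorentz}) equals
\[
2\,\mathrm{Re}\,(\overline{\chi_\omega},g)=2\,\mathrm{Re}\,\big(\overline{\chi_\omega},(i\omega-\LA)\chi_\omega\big)=2\|\partial_v\chi_\omega\|^2 ,
\]
and (\ref{lorentz}) follows. \qed

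\begin{appendices}

\section{Uniform Ergodicity and Continuity in the Force}\label{app:erg}

We use Harris' theorem in the following form (see \cite{HM11, HMS11}). Let $P$ be a Markov kernel and $\VA\ge1$ a function with $P\VA\le\lambda\VA+b$, where $\lambda<1$. There is a number $R=R(\lambda,b)$ with this property. Suppose that, for some $a>0$,
\begin{equation}\label{overlap}
P(z,C)+P(z',C^c)\ge a\qquad\mbox{for all measurable $C$ and all }z,z'\in\{\VA\le R\}.
\end{equation}
Then $P$ has a unique invariant probability measure $\mu$, and $|P^jh-\mu(h)|\le c_1\rho^j\VA$ whenever $|h|\le\VA$. The constants $c_1$ and $\rho<1$ depend only on $\lambda$, $b$ and $a$.

To verify (\ref{overlap}) we use a consequence of Girsanov's theorem and the Cauchy-Schwarz inequality. Suppose that the drifts of two diffusions differ by the noise coefficient times a function bounded by $M$. Let $\E$ and $\E^0$ be their expectations from the same initial point. For any functional $0\le\Phi\le1$ of the path on an interval of length $t$,
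\begin{equation}\label{girsanov}
\E\,\Phi\ \ge\ e^{-M^2t}\,(\E^0\Phi)^2 .
\end{equation}

\begin{lemma}\label{l:mix}
Let $\gamma=T=1$, $\|f\|_\infty\le M$, $m\ge1$ and $\VA=1+v^{2m}$. There is $c_1=c_1(M,m,\ell)$ such that $P_t\VA\le c_1\VA$ and $\mu(\VA)\le c_1$. Moreover, for every measurable $h$ with $|h|\le\VA$ and every $t>0$,
\[
|P_th-\mu(h)|\le c_1e^{-t/c_1}\VA,\qquad\big|\mathrm{Cov}\big(h(Z_0),h(Z_t)\big)\big|\le c_1e^{-t/c_1},\qquad|D_t(h)-D_\infty(h)|\le\frac{c_1}{t}.
\]
\end{lemma}

{\em Proof:} We have $\LA\VA\le-\VA+c_2(M,m)$, which gives the moment bounds. For $f=0$ and a fixed initial point, the lift of $Z_1$ to $\R^2$ is a nondegenerate Gaussian vector. If the initial point is in $\{\VA\le R\}$, the law of $Z_1$ therefore dominates $c_3\nu$, where $\nu$ is the uniform probability measure on $\T\times[-1,1]$. For general $f$, (\ref{girsanov}) gives $P_1(z,C)\ge c_4\nu(C)^2$. This implies (\ref{overlap}) for $P_1$, and Harris' theorem gives the first displayed bound. The second follows because $\mu(\VA^2)$ is bounded. The third follows from
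\begin{equation}\label{GK}
D_t(h)=2\int_0^t\Big(1-\frac st\Big)\mathrm{Cov}\big(h(Z_0),h(Z_s)\big)\,ds .
\end{equation}
\qed

\begin{lemma}\label{l:cont}
Let $\gamma=T=1$. Let $f$ and $f_k$ be smooth forces with $\sup_k\|f_k\|_\infty<\infty$, and let $Z^k$ be the stationary process for $f_k$. Suppose that for each $t$
\[
R^k_t:=\int_0^t(f_k-f)(X^k_s)\,ds\longrightarrow0\qquad\mbox{in probability.}
\]
Then $\mu_k(\varphi)\to\mu(\varphi)$ for every continuous $\varphi$ of polynomial growth. Also $D^k_t(g)\to D_t(g)$ for every $g\in\PA$ and $t\in(0,\infty]$.
\end{lemma}

{\em Proof:} Let $\hat Z^k$ solve (\ref{ex})-(\ref{vee}) with force $f$, and with the same initial point and Brownian motion as $Z^k$. By Gronwall's inequality,
\[
|Z^k_t-\hat Z^k_t|\le|R^k_t|+c_1e^{c_1t}\int_0^t|R^k_s|\,ds ,
\]
where $c_1$ depends only on $\|f'\|_\infty$. Since $|R_s^k|\le c_2s$, the right side tends to $0$ in probability. By Lemma \ref{l:mix}, all moments of $Z^k_t$ and $\hat Z^k_t$ are bounded in $k$. Hence, for each $t$,
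\begin{equation}\label{two}
\mu_k(\varphi)-\mu_k(P_t\varphi)\to0,\qquad\E\big[g(Z^k_0)g(Z^k_t)\big]-\mu_k(g\,P_tg)\to0,
\end{equation}
where $P_t$ is the semigroup for $f$. Lemma \ref{l:mix} also gives $|\mu_k(P_t\varphi)-\mu(\varphi)|\le c_3e^{-t/c_3}$ for all $k$. So $\mu_k(\varphi)\to\mu(\varphi)$.

The function $g\,P_tg$ is continuous and of polynomial growth. Thus (\ref{two}) shows that the covariances converge for each $t$. We conclude by dominated convergence in (\ref{GK}), which holds for $t=\infty$ as well. \qed

\section{A Fisher Information Bound}\label{app:fisher}

\begin{lemma}\label{l:fisher}
Let $\gamma=T=1$, let $(X,V)$ have law $\mu$, and let $\Sigma=\Var(V\mid X)$. Then $\E[1/\Sigma]\le1$.
\end{lemma}

{\em Proof:} The smooth density $\rho$ of $\mu$ solves $v\partial_x\rho+\partial_v((f-v)\rho)=\partial_v^2\rho$. Let $\phi:(0,\infty)\to[0,1]$ be smooth with compact support. Define $B$ by $B(0)=B'(0)=0$ and $B''(r)=\phi(r)/r$. Then $0\le B(r)\le c_1(\phi)\,r$ and $0\le rB'(r)-B(r)\le r$. Multiplying the equation by $B'(\rho)$ gives
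\[
v\,\partial_xB(\rho)+\partial_v\big((f-v)B(\rho)\big)-\partial_v^2B(\rho)=\rho B'(\rho)-B(\rho)-B''(\rho)(\partial_v\rho)^2 .
\]
Integrate this against $\vartheta(v/R)$, where $\vartheta$ is a smooth cutoff equal to $1$ on $[-1,1]$, and integrate by parts. The left side is then bounded in absolute value by $c_2(\phi)\,\mu(|v|\ge R)$, which tends to $0$ as $R\to\infty$. Hence $\int\phi(\rho)(\partial_v\rho)^2/\rho\le1$. Letting $\phi\uparrow1$ gives $\int(\partial_v\rho)^2/\rho\le1$.

The last integral is the mean Fisher information of the conditional law of $V$ given $X$. By the Cram\'er-Rao inequality, that Fisher information is at least $1/\Sigma$. \qed

\end{appendices}

\end{document}
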